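\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\tmin}{\theta_{\min}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}

\title{On Debarre's genus conjecture for curves in abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Debarre conjectured that a curve whose class is $c$ times the minimal class in a principally polarized abelian variety of dimension $n$ has genus at most $cn+(c-1)^2$. We prove this for every complex principally polarized abelian variety when $c\ge 27n^7$, and we determine the extremal curves. We also show that a curve of large degree $d$ in a simple abelian variety has genus at most $d^2/(n^2+3)+O(d)$ if $n\ge3$. The coefficient of $d^2$ is optimal up to a factor $2$.
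\end{abstract}
\maketitle

\section{Introduction}
Castelnuovo's theorem gives the largest genus of a nondegenerate curve of given degree in projective space. Much less is known for a curve of degree $d$ that generates a polarized abelian variety of dimension $n$. Debarre \cite{De} obtained a bound of order $d^2/n$ for its geometric genus $g$. For indecomposable principal polarizations, Pareschi and Popa \cite{PP} proved a bound with leading term $d^2/(2n)$.

There is a precise prediction when the polarization $\theta$ is principal and the class of the curve is $c$ times the minimal class $\tmin=\theta^{n-1}/(n-1)!$, so that $d=cn$. In \cite[\S 6]{De} Debarre conjectures that
\begin{equation}\label{conj}
g\le cn+(c-1)^2 .
\end{equation}
For $n=2$ this is the adjunction formula. For $c=1$ it follows from Matsusaka's criterion \cite{Ma}, and for $c=2$ from the work of Welters \cite{We}. When $c$ is large, the bound of \cite{PP} is about $n/2$ times the conjectured one.

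We prove the conjecture for all $c$ beyond an explicit polynomial in $n$, with no hypothesis on the abelian variety:

\begin{thm}\label{main}
Let $(A,\theta)$ be a principally polarized abelian variety of dimension $n\ge3$ and let $C\subset A$ be a curve of geometric genus $g$ and class $c\,\tmin$, with $c\ge 27n^7$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $g<c^2$;
\item[(ii)] $(A,\theta)$ is the product of the Jacobians of two smooth curves $C_1,C_2$ of positive genus, and $C$ lies on $C_1\times C_2\subset A$ and has degree $c$ over each factor.
\end{enumerate}
In particular \eqref{conj} holds. It is an equality if and only if we are in case {\rm (ii)} and $C$ is smooth and numerically equivalent to $c(F_1+F_2)$, where $F_i$ is a fibre of $C_1\times C_2\to C_i$.
\end{thm}

The class $c(F_1+F_2)$ is very ample in this range, so the bound is attained for all such $n$ and $c$.

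On a simple abelian variety no assumption on the class of the curve is needed, and the bounds of \cite{De} and \cite{PP} can be divided by a factor of order $n$:

\begin{thm}\label{simple}
Let $(A,\la)$ be a simple polarized abelian variety of dimension $n\ge3$ and let $C\subset A$ be a curve of geometric genus $g$ and degree $d=\la\cdot C\ge 243n^6$. Then
$$g\le \frac{d^2}{n^2+3}+14n^2d .$$
\end{thm}

The Jacobian of a very general curve of genus $n$ is simple, and the general divisors in $|m\theta|$, $m\ge 3$, cut out on the surface $W_2$ smooth curves with $g>d^2/(2n(n-1))$. Hence the coefficient of $d^2$ in Theorem \ref{simple} cannot be halved.

By Halphen's theory, a curve of large genus lies on a surface of small degree. Both theorems are therefore deduced from a statement on surfaces:

\begin{prop}\label{surf}
Let $A$ be an abelian variety of dimension $n\ge3$, let $Y\subset A$ be a surface and let $S\to Y$ be a resolution.
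\begin{enumerate}
\item[(i)] Let $\theta$ be a principal polarization and let $\Gamma$ be a divisor on $S$ whose image in $A$ has class $c\,\tmin$, $c>0$. Then $t=\frac12\theta^2\cdot Y$ is an integer, and
$$\Gamma^2\le 2c^2\,\frac{t^2}{t^2+1},$$
unless $(A,\theta)=JC_1\times JC_2$ and $Y=C_1\times C_2$ for smooth curves $C_1,C_2$ of positive genus, and $\Gamma$ has degree $c$ over each factor.
\item[(ii)] If $A$ is simple, then $\la^2\cdot Y\ge (n^2+3)/2$ for every polarization $\la$.
\end{enumerate}
\end{prop}

The proof studies the wedge map $\bigwedge^2H^0(\Omega^1_A)\to H^0(K_S)$ through the Hermitian operator $T$ that it defines. The index theorem bounds $\tr T^2$ from above, and the Castelnuovo--de Franchis theorem describes the case of equality. The opposite estimate is arithmetic: the nonzero eigenvalues of $T$ are totally positive algebraic integers, and $\tr T$ and $\tr T^2$ are rational.

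Some of these ingredients have precedents. Traces of totally positive algebraic integers are used in \cite{De} to bound degrees of curves. Lower bounds for intersection numbers of subvarieties with injective wedge map go back to Ran \cite{Ran}; here the wedge map may have a large kernel. Hermitian matrices are used to study cup products of $1$-forms in \cite{CP}, and the choice of metric in Step 5 of \S\ref{sec2} is an instance of the method of Kempf and Ness \cite{KN}.
\medskip

We do not prove \eqref{conj} for small $c$, where we are unable to find a surface of small degree through the curve. Two questions remain:
\smallskip

{\bf Question 1.} {\em Does \eqref{conj} hold on every principally polarized abelian variety for $3\le c<27n^7$?}
\smallskip

{\bf Question 2.} {\em Can the bound in Proposition \ref{surf}\,{\rm (ii)} be raised to $n(n-1)$, the degree of $W_2$?}

\subsection{Notation and assumptions}
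We work over $\C$. Curves and surfaces are projective, reduced and irreducible. We write $H=H^1(A,\Z)$ and $V=H^0(\Omega^1_A)$, so that $H_\C=V\oplus\overline V$ and $H^2(A,\Z)=\bigwedge^2H$. A subspace $W\subseteq V$ is {\em rational} if $W\oplus\overline W$ is defined over $\Q$. Classes on $A$ are represented by translation invariant forms.

Given a Hermitian metric $\langle\ ,\ \rangle$ on $V$, linear in the first variable, we denote by $\al\be^*$ the endomorphism $\ga\mapsto\langle\ga,\be\rangle\al$. We identify $\End(V)$ with $H^{1,1}(A)$ by $\al\be^*\mapsto i\al\wedge\bar\be$. Hermitian endomorphisms then correspond to real classes, and the identity $I$ to a K\"ahler class. If the $\al_j$ form an orthonormal basis of $V$, the $\al_j\wedge\al_k$, $j<k$, are declared orthonormal in $\bigwedge^2V$.

A principal polarization $\theta$ defines the unimodular alternating form $E(u,w)=\int_Au\wedge w\wedge\tmin$ on $H$, and the {\em $\theta$-metric} $\langle\al,\be\rangle=iE(\al,\bar\be)$. For this metric $I=\theta$ and $\tr X=X\cdot\tmin$.

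We use two facts on a smooth surface $S$ (\cite[Ch.~IV]{BHPV}). By the {\em index theorem}, the intersection form on $H^{1,1}(S,\R)$ has signature $(1,h^{1,1}-1)$. By the {\em Castelnuovo--de Franchis theorem}, two independent holomorphic $1$-forms with zero wedge product are pulled back by a fibration $f\colon S\to B$ onto a curve of genus $\ge2$.

\section{Proof of Proposition \ref{surf}}\label{sec2}
In this section $S$ is a smooth surface, $n\ge3$, and $a\colon S\to A$ is a morphism whose image is a surface generating $A$. We regard $V$ as a subspace of $H^0(\Omega^1_S)$. Blowing up $S$ does not affect the statement, so we assume that the Gauss map is a morphism. A subspace of $V$ is {\em isotropic} if any two of its elements have zero wedge product on $S$. For a fibration $f\colon S\to B$ the subspace $V\cap f^*H^0(K_B)$ is rational, since it comes from the intersection of two rational Hodge substructures of $H^1(S,\Q)$. So the Castelnuovo--de Franchis theorem gives:
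\begin{equation}\label{cdf}
\text{\em every isotropic plane lies in a rational isotropic subspace.}
\end{equation}

For $u,v\in H^2(A,\C)$ put $Q(u,v)=a^*u\cdot a^*v$. Fix a metric on $V$. Define the semipositive Hermitian endomorphism $T$ of $\bigwedge^2V$ and the Hermitian endomorphism $R$ of $V$ by
$$\langle T\xi,\eta\rangle=\int_S\xi\wedge\bar\eta,\qquad \tr(RX)=Q(I,X)\quad\text{for all }X\in\End(V).$$
The rank $r$ of $T$ is the rank of $\bigwedge^2V\to H^0(K_S)$, so it does not depend on the metric. Set $t=\tr T>0$. Since
\begin{equation}\label{rankone}
Q(\al\al^*,\be\be^*)=\langle T(\al\wedge\be),\al\wedge\be\rangle,
\end{equation}
we have $\tr R=Q(I,I)=2t$.

We say that the metric is {\em adapted} if there is $L\in H^{1,1}(S,\R)$ such that
$$L^2>0,\qquad L\cdot a^*X=\tr X\quad\text{for all }X\in\End(V).$$

\begin{proof}[Proof of Proposition \ref{surf}]
The first three steps are common to (i) and (ii).
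\medskip

\underline{Step 1:} {\em If the metric is adapted, then $Q(R,R)\ge 2t\,\tr T^2$.}\newline
Let $U\subseteq S$ be the open set where $da$ has rank $2$. For $x\in U$, let $P_x\subset V$ be the orthogonal complement of the space of forms vanishing at $x$. It is a plane. Let $\Pi_x$ be the orthogonal projector onto $P_x$, and let $\pi_x$ be the wedge product of an orthonormal basis of $P_x$.

The form $\mu=\frac12a^*(I\wedge I)$ is positive on $U$ and has total mass $t$. Computing in an orthonormal basis of $V$ whose first two vectors span $P_x$, we find the following equalities of forms at the point $x$:
$$\xi\wedge\bar\xi=|\langle\xi,\pi_x\rangle|^2\mu,\qquad a^*I\wedge a^*X=\tr(\Pi_xX)\,\mu .$$
Hence $T=\int_U\pi_x\pi_x^*\,\mu$ and $R=\int_U\Pi_x\,\mu$. By \eqref{rankone},
$$2\tr T^2=2\int_U\langle T\pi_x,\pi_x\rangle\,\mu=\int_UQ(\Pi_x,\Pi_x)\,\mu ,$$
and therefore
\begin{equation}\label{variance}
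2\tr T^2-\frac{Q(R,R)}{t}=\int_UQ\Big(\Pi_x-\frac Rt,\,\Pi_x-\frac Rt\Big)\,\mu .
\end{equation}
The endomorphism $\Pi_x-R/t$ has trace zero, so its pullback to $S$ is orthogonal to $L$. By the index theorem the integrand in \eqref{variance} is $\le0$.
\medskip

\underline{Step 2:} {\em If equality holds in Step 1, then $V$ is the orthogonal sum of two nonzero isotropic subspaces $V_1,V_2$, with $V_1$ rational and $\dim V_1\ge2$.}\newline
By \eqref{variance} and the index theorem, the cohomology class of $a^*\Pi_x$ equals $\omega:=a^*R/t$ for all $x\in U$. Since the Gauss map is a morphism, $x\mapsto P_x$ extends to an antiholomorphic map on $S$. By continuity, the forms in $P_y^\perp$ vanish at $y$ for every $y\in S$.

Consider the sesquilinear map $b\colon\bigwedge^2V\times\bigwedge^2V\to\End(V)$ given by
$$b(\al\wedge\be,\ga\wedge\de)=\langle\be,\de\rangle\al\ga^*-\langle\be,\ga\rangle\al\de^*-\langle\al,\de\rangle\be\ga^*+\langle\al,\ga\rangle\be\de^* .$$
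It satisfies $b(\pi_x,\pi_x)=\Pi_x$. Let $p(x)$ be a generator of $\bigwedge^2P_x$, chosen locally so as to depend antiholomorphically on $x$. Then the identity
\begin{equation}\label{polar}
a^*b(p(x),p(y))=\langle p(x),p(y)\rangle\,\omega\qquad\text{in }H^{1,1}(S)
\end{equation}
holds for $x=y$. Both sides are antiholomorphic in $x$ and holomorphic in $y$, so it holds near the diagonal. Its validity does not depend on the choice of generators, and by analytic continuation it holds on $S\times S$.

Fix $x\in U$. The equation $\langle\pi_x,p(y)\rangle=0$ defines a divisor $D$ on $S$, which is the pullback by the Gauss map of a Pl\"ucker hyperplane. The Gauss map is not constant, because $n\ge3$ and no nonzero element of $V$ vanishes on $S$. So $D$ is nef and nonzero. As $(a^*\Pi_x)^2=2\int_S\pi_x\wedge\bar\pi_x>0$, the index theorem gives $D\cdot a^*\Pi_x\neq0$. Hence there is a point $y\in D$ at which some form in $P_x$ does not vanish, and thus $P_x$ is not orthogonal to $P_y$.

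Since $y\in D$, the pairing between $P_x$ and $P_y$ has rank exactly $1$. Choose orthonormal bases $\al,\be$ of $P_x$ and $\ga,\de$ of $P_y$ with $\al\perp P_y$ and $\ga\perp P_x$. Then $\langle\be,\de\rangle\ne0$, and \eqref{polar} says that $\al\wedge\bar\ga$ is exact on $S$. It follows that $\int_S\al\wedge\ga\wedge\bar\al\wedge\bar\ga=0$, so $\al\wedge\ga=0$ on $S$. The forms $\al,\ga$ are orthonormal, hence independent. By \eqref{cdf}, $P_x$ has nonzero intersection with a rational isotropic subspace of dimension $\ge2$.

There are countably many rational subspaces, and having nonzero intersection with a given one is a closed condition on $x$. By Baire's theorem there are a rational isotropic subspace $V_1$ of dimension $\ge2$ and a nonempty Euclidean open set $U'\subseteq U$ such that $P_x\cap V_1\ne0$ for all $x\in U'$. Put $V_2=V_1^\perp$.

For $x\in U'$ take an orthonormal basis $\al,\be$ of $P_x$ with $\al\in V_1$. Since $V_1$ is isotropic and $\al(x)\neq0$, we have $V_1=\C\al\oplus(V_1\cap P_x^\perp)$. Hence $\be\in V_2$. Every $\ga\in V_2$ is orthogonal to $\al$, so $\ga-\langle\ga,\be\rangle\be$ lies in $P_x^\perp$ and vanishes at $x$. Thus the wedge product of two forms in $V_2$ vanishes on $U'$, and so on $S$.
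\medskip

\underline{Step 3:} {\em For the metric of a principal polarization $\theta$, the numbers $t$ and $\frac12Q(R,R)$ are integers, and $\tr T^2\ge t\ge r$.}\newline
The symmetric form
$$G(u\wedge w,u'\wedge w')=E(u,w')E(w,u')-E(u,u')E(w,w')$$
on $\bigwedge^2H$ is unimodular. It satisfies $G(\xi,\bar\eta)=\langle\xi,\eta\rangle$ for $\xi,\eta\in\bigwedge^2V$, and $G(X,X')=-\tr(XX')$ on $H^{1,1}(A)$. Since $Q$ is integral, there is an endomorphism $\Phi$ of the lattice $\bigwedge^2H$ with
$$Q(u,v)=G(\Phi u,v).$$
Both $Q$ and $G$ pair $H^{p,q}$ only with $H^{q,p}$, so $\Phi$ preserves the Hodge decomposition. It acts as $T$ on $H^{2,0}$ and as the conjugate of $T$ on $H^{0,2}$. On $H^{1,1}(A,\R)$ it is the symmetric operator that represents $-Q$ with respect to the Euclidean product $\tr(XX')$. By the index theorem, this operator has at most one negative eigenvalue, counted with multiplicity.

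In particular $R=-\Phi(\theta)$ is integral. The square of an element of $\bigwedge^2H$ is divisible by $2$ in $\bigwedge^4H$, so $t=\frac12Q(\theta,\theta)$ and $\frac12Q(R,R)$ are integers.

If the $\al_j$ form an orthonormal basis of $V$, the trace of $\Phi^2$ on $H^{1,1}$ is
$$\sum_{j,k,l,m}|Q(\al_j\al_k^*,\al_l\al_m^*)|^2=\sum_{j,k,l,m}|\langle T(\al_j\wedge\al_l),\al_k\wedge\al_m\rangle|^2=4\tr T^2 .$$
Hence $\tr T^2=\frac16\tr\Phi^2$ is rational.

Let $\tau_1,\dots,\tau_r$ be the nonzero eigenvalues of $T$. The characteristic polynomial of $\Phi$ has integer coefficients and real roots. Each $\tau_j$ is a multiple root, because it occurs both on $H^{2,0}$ and on $H^{0,2}$. Its Galois conjugates are then nonzero multiple roots, whereas a negative root is simple. So $\tau_j$ is a totally positive algebraic integer.

Denote by $M(z)$ the arithmetic mean of the conjugates of an algebraic number $z$. The map $M\colon\overline\Q\to\Q$ is $\Q$-linear and restricts to the identity on $\Q$. The norm of $\tau_j$ is a positive integer, so $M(\tau_j)\ge1$ by the inequality of arithmetic and geometric means. Consequently $M(\tau_j^2)\ge M(\tau_j)^2\ge M(\tau_j)$. Since $\tr T^2$ and $t$ are rational,
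$$\tr T^2=\sum_jM(\tau_j^2)\ \ge\ \sum_jM(\tau_j)=t\ \ge\ r .$$

\underline{Step 4:} {\em Statement {\rm (i)} holds.}\newline
The surface $Y$ generates $A$, because it supports a cycle of class $c\,\tmin$. Let $a$ be the map $S\to Y\subset A$ and use the $\theta$-metric. Then $t=\frac12\theta^2\cdot Y$, and this is an integer by Step 3. We may assume $\Gamma^2>0$, so that the metric is adapted, with $L=\Gamma/c$. The index theorem gives
$$L^2\,Q(R,R)\le(L\cdot a^*R)^2=4t^2,$$
while Steps 1 and 3 give
$$Q(R,R)\ge2t\,\tr T^2\ge2t^2 .$$
If $Q(R,R)>2t^2$, then $Q(R,R)\ge2t^2+2$ by Step 3, and we obtain the inequality in (i).

Suppose then that $Q(R,R)=2t^2$. In this case $\tr T^2=t$ and Step 2 applies. The subspace $V_2$ is rational too, since $E$ is rational. So $H_\Q=H_1\oplus H_2$, where $(H_j)_\C=V_j\oplus\overline{V_j}$, and the sum is orthogonal for $E$.

Let $A\to A_j$ be the quotient with $H^1(A_j,\Z)=H\cap H_j$. As $V_j$ is nonzero and isotropic, the image of $Y$ in $A_j$ is a curve $C_j$. Let $B_j$ be its normalization and $F_j$ the pullback to $S$ of a point of $B_j$. The map $A\to A_1\times A_2$ is an isogeny, so $S\to B_1\times B_2$ has a finite degree $e>0$.

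For $u,w\in H_j$ the class $a^*(u\wedge w)$ equals $(\int_{B_j}u\wedge w)F_j$. Intersecting with $L$ we get
\begin{equation}\label{kappa}
\int_{B_j}u\wedge w=\kappa_jE(u,w),\qquad \kappa_j=\frac1{L\cdot F_j}>0 .
\end{equation}
Therefore $T$ is $e\kappa_1\kappa_2$ times the orthogonal projector onto $V_1\wedge V_2$, and $\tr T^2=t$ forces $e\kappa_1\kappa_2=1$. It follows that
$$\int_Su_1\wedge w_1\wedge u_2\wedge w_2=E(u_1,w_1)E(u_2,w_2)\qquad\text{for }u_j,w_j\in H_j,$$
and products with three factors from the same $H_j$ vanish on $S$. Comparing with the definition of $G$, we see that $\Phi$ is the identity on $H_1\wedge H_2$.

We claim that $H=(H\cap H_1)\oplus(H\cap H_2)$. Let $u=u_1+u_2\in H$, with $u_j\in H_j$. The elements $w\in H\cap H_1$ with $E(u_1,w)=0$ form a primitive sublattice of $H$ of rank at least $2\dim V_1-1\ge3$. For such $w$ we have $a^*(u_1\wedge w)=0$ by \eqref{kappa}, and so
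$$u_2\wedge w=\Phi(u\wedge w)\in\textstyle\bigwedge^2H .$$
Applying this to two such elements that belong to a basis of $H$, we see that all the coordinates of $u_2$ in that basis are integers. This proves the claim.

Thus $A=A_1\times A_2$ as principally polarized abelian varieties, $Y=C_1\times C_2$ and $e=1$. By \eqref{kappa} the class of $C_j$ is $\kappa_j$ times the minimal class of $A_j$, which is primitive. So $\kappa_1$ and $\kappa_2$ are positive integers with product $1$. By Matsusaka's criterion (\cite{Ma}, \cite[\S 11.8]{BL}), a curve of minimal class is smooth and the ambient variety is its Jacobian. Hence $A_j=JC_j$, and $\Gamma\cdot F_j=c/\kappa_j=c$.
\medskip

\underline{Step 5:} {\em If $A$ is simple, then $r>n^2/4$.}\newline
The only nonzero rational subspace is $V$, which is not isotropic. So there are no isotropic planes, by \eqref{cdf}. Fix an auxiliary metric. By compactness there is $\varepsilon>0$ such that $Q(\al\al^*,\be\be^*)\ge\varepsilon$ for all orthonormal pairs $\al,\be$. If $X$ is positive definite, with eigenvalues $x_1\ge\dots\ge x_n$ and determinant $1$, then
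$$Q(X,X)\ge2\varepsilon x_1x_2\ge2\varepsilon x_1^{(n-2)/(n-1)} .$$
Since $n\ge3$, the function $Q(X,X)$ is proper on the set of such $X$, and it attains its minimum at some $X_0$.

Now pass to the metric for which the K\"ahler class $X_0$ is the identity $I$, and let $T$, $R$, $t$ refer to it. Minimality gives $Q(I,X)=0$ whenever $\tr X=0$. Hence $R=\frac{2t}nI$, and the metric is adapted, with $L=\frac n{2t}a^*I$. By Step 2 the inequality of Step 1 is strict. Using also the Cauchy--Schwarz inequality, we get
$$\frac{8t^3}{n^2}=Q(R,R)>2t\,\tr T^2\ge\frac{2t^3}r .$$

\underline{Step 6:} {\em Statement {\rm (ii)} holds.}\newline
The polarization $\la$ is the pullback of a principal polarization $\theta$ by an isogeny $A\to A'$ (\cite[\S 4.1]{BL}). The image of $S$ generates $A'$, since $A'$ is simple. Steps 3 and 5, applied to $S\to A'$, give $\la^2\cdot Y=Q(\theta,\theta)\ge2r$ and $4r>n^2$. Finally $4r\ge n^2+3$, because $n^2\equiv0$ or $1$ modulo $4$.
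\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{simple}}
Both proofs start from the same reduction to surfaces, which we carry out first. It relies on Halphen's bound (\cite{GP}; see also \cite{Ha}, \cite{CCD}): a curve of degree $m>s(s-1)$ in $\pp^3$ that lies on no surface of degree $<s$ has genus at most
$$h(m,s)=\frac{m^2}{2s}+\frac{m(s-4)}2+1 .$$
Sharp versions in $\pp^N$ are proved in \cite{CCD}. We only need a crude one, but with a threshold that does not depend on $N$.
\medskip

\underline{Step 1:} {\em Let $N\ge3$ and $s\ge2$. A curve $C\subset\pp^N$ of degree $m\ge s^3$ and geometric genus $g>h(m,s)$ lies on a surface of degree $<s$.}\newline
For $N=3$ this is Halphen's bound, and we argue by induction on $N$. A general projection to a space of dimension $\ge3$ preserves the degree and the geometric genus of $C$. Projecting from a general point and taking the cone over the surface given by the inductive hypothesis, we find an irreducible threefold $W\supset C$ of degree $<s$. Likewise, for a general projection $\rho\colon\pp^N\dashrightarrow\pp^3$ the curve $\rho(C)$ lies on a surface of degree $<s$. The cone over this surface is a hypersurface $Z_\rho\supset C$.

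A general $\rho$ maps $W$ onto $\pp^3$, so $W\not\subset Z_\rho$. Hence $C$ lies on a component $Y$ of $W\cap Z_\rho$, which is a surface of degree $<s^2$. Now take a projection $\rho'$ that is general with respect to $C$ and $Y$. Since $m\ge s^3$, B\'ezout's theorem gives $Y\subset Z_{\rho'}$. So $\deg Y=\deg\rho'(Y)<s$.
\medskip

\underline{Step 2:} {\em Let $(A,\la)$ be a polarized abelian variety of dimension $n\ge3$ and let $C\subset A$ be a curve of degree $d\ge243n^6$ and geometric genus $g$. Then either
\begin{equation}\label{first}
g\le\frac{d^2}{2n^2}+14n^2d,
\end{equation}
or there are a surface $Y\subset A$, a resolution $S\to Y$ and a curve $\Gamma\subset S$ mapping birationally onto $C$, such that}
\begin{equation}\label{second}
\la^2\cdot Y<n^2,\qquad g\le\tfrac12\Gamma^2+14n^2d .
\end{equation}
Embed $A$ by the complete linear system of a line bundle of class $3\la$. Put $m=3d$ and $s=9n^2$, so that $m\ge s^3$. If $g\le h(m,s)$, then \eqref{first} holds. Otherwise Step 1 gives a surface $Y\supset C$ of degree $k<s$. The variety $A$ is cut out by cubics (\cite[\S 7.4]{BL}), and $m>3k$. So $Y\subset A$ by B\'ezout's theorem, and $\la^2\cdot Y=k/9<n^2$.

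Let $Y'\subset\pp^3$ be a general projection of $Y$ and let $S$ be the minimal resolution of the common normalization of $Y$ and $Y'$. The image of $C$ has degree $m>(k-1)(k-2)/2$, so it is not contained in the singular locus of $Y'$. Let $\Gamma\subset S$ be its strict transform.

Denoting by $\ell$ the pullback of a plane, we have $K_S=(k-4)\ell-\Delta$, with $\Delta$ supported over the singular locus of $Y'$. The pushforward of $\Delta$ to the normalization is the conductor, and $-\Delta$ is nef over the normalization by the minimality of $S$. So $\Delta\ge0$ by the negativity lemma. Hence $K_S\cdot\Gamma\le(k-4)m$, and adjunction yields
$$g\le1+\tfrac12\Gamma^2+\tfrac32(9n^2-4)d\le\tfrac12\Gamma^2+14n^2d .$$

\begin{proof}[Proof of Theorem \ref{main}]
We have $d=cn\ge27n^8\ge243n^6$, so Step 2 applies with $\la=\theta$. Assume that (ii) does not hold. We claim that
\begin{equation}\label{gap}
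g\le\Big(1-\frac4{n^4}\Big)c^2+14n^3c .
\end{equation}
This is clear in case \eqref{first}, which reads $g\le c^2/2+14n^3c$. In case \eqref{second} the integer $t=\frac12\theta^2\cdot Y$ is at most $(n^2-1)/2$, so $t^2+1\le n^4/4$. Then \eqref{gap} follows from Proposition \ref{surf}\,(i). Since $4c>14n^7$, inequality \eqref{gap} gives $g<c^2$. This proves (i), and also that \eqref{conj} holds strictly.

Assume now that (ii) holds. On $C_1\times C_2$ we have $C\cdot F_1=C\cdot F_2=c$, and the genera of $C_1$ and $C_2$ add up to $n$. Hence $K\cdot C=c(2n-4)$. By the index theorem $C^2\le2c^2$, with equality exactly when $C$ is numerically equivalent to $c(F_1+F_2)$. Therefore
$$g\le p_a(C)\le1+c^2+c(n-2)=cn+(c-1)^2,$$
and equality holds throughout precisely in the case stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
We apply Step 2. In case \eqref{first} it suffices to observe that $2n^2\ge n^2+3$. In case \eqref{second}, the index theorem and Proposition \ref{surf}\,(ii) give
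\[
\frac{\Gamma^2}2\le\frac{d^2}{2\,\la^2\cdot Y}\le\frac{d^2}{n^2+3}.\qedhere
\]
\end{proof}

\end{document}
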